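\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\title{Deciding Conjugacy in Virtually Soluble Groups of Finite Pr\"ufer Rank: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brescia, Ingrosso and Trombetti recently settled Problem~9.52 of the Kourovka Notebook by showing that conjugacy is decidable in each finitely generated, recursively presented, virtually soluble group of finite Pr\"ufer rank. We give a short proof of their theorem that uses neither $p$-adic numbers nor quantifier elimination. We deduce it from a statement about matrices: for each recursively enumerable virtually soluble subgroup of $\GL_d(\Z[1/m])$, one can decide whether two rational vectors lie in the same orbit.
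\end{abstract}

\section{Introduction}

Dehn's Word and Conjugacy Problems can both be undecidable in a finitely presented soluble group \cite{Kh81}, so positive results for soluble groups need a further hypothesis. For virtually polycyclic groups, Remeslennikov \cite{Re69} and Formanek \cite{Fo76} showed that finite quotients distinguish conjugacy classes, and this yields an algorithm. In the wider class of finitely generated soluble groups of finite Pr\"ufer rank, finite quotients no longer suffice \cite{We73}.

Recall that a group has \emph{finite Pr\"ufer rank} if there is a bound on the number of elements needed to generate its finitely generated subgroups. A presentation on finitely many generators is \emph{recursive} if some algorithm lists its relators. For a recursively presented finitely generated soluble group of finite Pr\"ufer rank, Cannonito and Robinson \cite{CR84} solved the Word Problem, and Robinson \cite{Ro86} showed that each individual conjugacy class is decidable. Whether one algorithm serves all the classes remained open; for finitely presented groups this is Problem~9.52 of \cite{Kourovka}. Brescia, Ingrosso and Trombetti \cite{BIT26} have now answered the question, and our purpose is to give a simpler proof of their result.

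\begin{maintheorem}
Let $G$ be a recursively presented, finitely generated, virtually soluble group of finite Pr\"ufer rank. There is an algorithm that takes two words in the generators of $G$ and decides whether they represent conjugate elements.
\end{maintheorem}

As in \cite{BIT26}, both elements are part of the input, while the algorithm may depend on $G$.

We keep the outer framework of \cite{BIT26}. The group is replaced by the cover of Kropholler and Lorensen \cite{KL20}, and a solution is lifted along a finite series. Each lifting step combines the algorithm of \cite{BBCIL96} for commuting matrices with the enumeration of a finite orbit. The hard point is to decide membership in certain abelian groups, which depend on the input and need not be finitely generated. In \cite{BIT26} this is done with tensor $p$-completions and their parameterizations, exact arithmetic in subfields of $\Q_p$, and $p$-adic quantifier elimination.

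Two changes make that machinery unnecessary. First, we absorb the kernel of the cover into the acting group. Conjugacy in $G$ becomes an orbit problem for a group of rational matrices, and on taking logarithms the hard point becomes a linear question: does a given affine subspace $a+W$ of $\Q^n$ meet a fixed subgroup $L$ of $\Z[1/m]^n$? Second, this question reduces to a finite search once the indices $|B:pB|$ are known for $B=L\cap W$. We read these indices off by comparing the exterior powers of $W$ with finitely many fixed rational subspaces. The proof does not use the algorithms of \cite{CR84,Ro86} or any result of \cite{BIT26}.

Several of the devices involved are classical. Conjugacy is treated as an orbit problem in \cite{GS80}, and orbits and stabilizers of polycyclic integral matrix groups are computed along a series of submodules in \cite{EO03}. Our acting group is a fibre product of the kind used by Mihailova \cite{Mi58}.

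Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:data} answers the linear question and applies the answer to unipotent groups. Section~\ref{sec:lift} solves the orbit problem, and Section~\ref{sec:main} deduces the Main Theorem.

\section{Preliminaries}\label{sec:prelim}

This section records the linear cover, the structure of soluble matrix groups, and the one algorithm that we take from the literature.

We write $\Q B$ for the span of a subset $B$ of a rational vector space. Subspaces and affine subspaces are given by bases or by linear equations. A set of rational vectors or matrices is \emph{recursively enumerable} if some algorithm lists its elements. A subgroup of $\GL_d(\Q)$ is \emph{unipotent} if it is conjugate, over an extension field, to a group of upper unitriangular matrices.

\begin{convention}
An object called \emph{fixed} is not part of the input. Any finite list of rational numbers that depends only on fixed objects may be built into an algorithm.
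\end{convention}

\begin{theorem}\label{thm:cover}
Every finitely generated virtually soluble group $G$ of finite Pr\"ufer rank is a homomorphic image of a finitely generated virtually soluble subgroup $H$ of $\GL_n(\Z[1/m])$, for some $n,m\geq1$.
\end{theorem}

\begin{proof}
By a theorem of Robinson \cite{Ro75}, $G$ is minimax, that is, it has a finite series with finite, cyclic or quasicyclic factors. By \cite[Theorem~1.5]{KL20}, a finitely generated virtually soluble minimax group is an image of a finitely generated virtually soluble minimax group $H$ that is virtually torsion-free. Such a group $H$ is linear over $\Q$ (see \cite[Section~5.1]{LR04} or \cite[Section~1]{KL20}). Let $m$ be a common denominator for the entries of its generators and their inverses.
\end{proof}

\begin{lemma}\label{lem:triangular}
Let $\Gamma\leq\GL_d(\Z[1/m])$ be recursively enumerable and virtually soluble. Then $\Gamma$ has a subgroup $\Gamma^*$ of finite index with a recursively enumerable unipotent normal subgroup $U$ such that $\Gamma^*/U$ is finitely generated and abelian.
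\end{lemma}

\begin{proof}
By the Lie--Kolchin--Mal'cev theorem \cite[Section~3.1]{LR04}, some subgroup of finite index in $\Gamma$ is triangularizable over $\overline{\Q}$. So there are a number field $F$ and $t\in\GL_d(F)$ such that
\[
\Gamma^*=\{g\in\Gamma: t^{-1}gt\text{ is upper triangular}\}
\]
has finite index in $\Gamma$. Let $U$ be the kernel of the homomorphism sending $g\in\Gamma^*$ to the diagonal of $t^{-1}gt$. It is cut out of $\Gamma$ by finitely many rational linear equations, so it is recursively enumerable. The diagonal entries are eigenvalues of $g$, and hence are units in the integral closure of $\Z[1/m]$ in $F$. These units form a finitely generated group by Dirichlet's $S$-unit theorem \cite[Chapter~I, \S11]{Ne99}.
\end{proof}

\begin{theorem}[Babai, Beals, Cai, Ivanyos and Luks \cite{BBCIL96}]\label{thm:BBCIL}
Given commuting invertible rational matrices $T_1,\ldots,T_r,T$, one can compute the set of all $(n_1,\ldots,n_r)\in\Z^r$ with $T_1^{n_1}\cdots T_r^{n_r}=T$. That is, one can decide whether it is empty and, if it is not, find one solution and a basis of the subgroup of $\Z^r$ of which it is a coset.
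\end{theorem}

We need the version for vectors, which is derived in the same way in \cite[Lemma~5.1]{BIT26}.

\begin{lemma}\label{lem:commuting}
Given commuting $T_1,\ldots,T_r\in\GL_d(\Q)$ and $v,w\in\Q^d$, one can compute, in the same sense, the set of all $(n_1,\ldots,n_r)\in\Z^r$ with $T_1^{n_1}\cdots T_r^{n_r}v=w$.
\end{lemma}

\begin{proof}
Compute a basis of the commutative algebra $R=\Q[T_1^{\pm1},\ldots,T_r^{\pm1}]$. If $w\notin Rv$, there is no solution. Otherwise find $T\in R$ with $Tv=w$. Two elements of $R$ that agree on $v$ agree on $Rv$, so the equation says that $T_1^{n_1}\cdots T_r^{n_r}$ and $T$ have the same restriction to $Rv$. If the restriction of $T$ is singular there is no solution, and otherwise Theorem~\ref{thm:BBCIL} applies.
\end{proof}

\section{Effective data for a fixed unipotent group}\label{sec:data}

The goal of this section is Proposition~\ref{prop:log}, which decides whether a system of linear equations has a solution among the logarithms of a fixed unipotent group. We first treat a fixed additive group, and then show that the logarithms form finitely many cosets of such a group.

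For a subgroup $B\leq\Q^n$ and a prime $p$, put $\rho_p(B)=\dim_{\mathbb F_p}B/pB$. Elements of $B$ that are independent modulo $pB$ are independent over $\Q$, because a non-trivial rational relation can be scaled to have coprime integer coefficients. Hence $\rho_p(B)\leq\dim\Q B$. Since $lB/plB\simeq B/pB$ for all $l\geq1$, we obtain
\begin{equation}\label{eq:index}
|B:kB|=\prod_p p^{\,a_p\rho_p(B)}<\infty
\qquad\text{for every positive integer }k=\prod_p p^{a_p}.
\end{equation}

The next lemma is the source of the uniformity in the Main Theorem. Exterior powers are an established tool for torsion-free modules of finite rank (see Arnold \cite{Ar72}). What matters here is that $D_{p,s}$ does not depend on $W$.

\begin{lemma}\label{lem:exterior}
Let $\Z^n\leq L\leq\Q^n$, let $p$ be a prime, and let $1\leq s\leq n$. There is a subspace $D_{p,s}$ of $\ext{s}\Q^n$ such that, for every subspace $W$ of $\Q^n$,
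\[
\rho_p(L\cap W)<s\quad\Longleftrightarrow\quad \ext{s}W\subseteq D_{p,s}.
\]
\end{lemma}

\begin{proof}
Let $M=\ext{s}L$, the exterior power over $\Z$. Since $L$ is an ascending union of free abelian groups, $M$ is torsion-free, so it embeds in $M\otimes\Q=\ext{s}\Q^n$. Let $D_{p,s}$ be the span of $\bigcap_{j\geq1}p^jM$. Put $B=L\cap W$, and note that $\Q B=W$ and $B\cap pL=pB$.

Suppose that $\rho_p(B)<s$. Then $B=B_0+pB$ for a subgroup $B_0$ with fewer than $s$ generators, and by iteration $B=B_0+p^jB$ for every $j$. An exterior product of $s$ elements of $B_0$ is zero, so an exterior product of $s$ elements of $B$ lies in every $p^jM$. These products span $\ext{s}W$, which is therefore contained in $D_{p,s}$.

Suppose that $\rho_p(B)\geq s$. Choose $b_1,\ldots,b_s\in B$ independent modulo $pB$, and hence modulo $pL$. Then $\omega=b_1\wedge\cdots\wedge b_s$ has non-zero image in $\ext{s}(L/pL)$, so $l\omega\notin pM$ whenever $p\nmid l$. As $M$ is torsion-free, $p^jl\omega\notin p^{j+1}M$ for all such $l$ and all $j\geq0$. Thus no non-zero integer multiple of $\omega$ lies in $\bigcap_j p^jM$, and $\omega\notin D_{p,s}$.
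\end{proof}

\begin{proposition}\label{prop:additive}
Let $L$ be a fixed recursively enumerable subgroup of $\Z[1/m]^n$. One can decide whether a given affine subspace of $\Q^n$ meets $L$.
\end{proposition}

\begin{proof}
Intersect the affine subspace with $\Q L$, and take coordinates in a fixed basis of $\Q L$ contained in $L$. The new coordinates are fixed rational linear forms in the old ones. So, after changing $n$ and replacing $m$ by a multiple, we may assume that
\[
\Z^n\leq L\leq\Z[1/m]^n .
\]
We may also assume that the affine subspace is non-empty. Write it as $a+W$, and put $B=L\cap W$.

\smallskip
\emph{Step 1: membership in $L$ is decidable.}
Fix a transversal to $mL$ in $L$ containing $0$; it is finite by \eqref{eq:index}. Given $z\in L$, we find the representative of $z+mL$ by enumerating $L$, and so decide whether $z/m\in L$. Now let $z\in\Q^n$. If $z\notin\Z[1/m]^n$, then $z\notin L$. Otherwise find $j$ with $m^jz\in\Z^n\leq L$, and test $m^{j-1}z,\ldots,mz,z$ in turn, stopping at the first failure. We have $z\in L$ exactly when no test fails.

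\smallskip
\emph{Step 2: $\rho_p(B)$ is computable from $p$ and $W$.}
Suppose that $p\nmid m$. A basis of $\Z^n\cap W$ extends to a basis of $\Z^n$, so it is independent modulo $p\Z[1/m]^n$, and hence modulo $pB$. Therefore $\rho_p(B)=\dim W$. For the primes $p\mid m$, fix bases of the finitely many subspaces $D_{p,s}$. Lemma~\ref{lem:exterior} then determines $\rho_p(B)$ by rational linear algebra.

\smallskip
\emph{Step 3: a finite search.}
Choose $k\geq1$ with $ka\in\Z^n$, and compute $t=|B:kB|$ from Step~2 and \eqref{eq:index}. By Step~1, membership in $B$ and in $kB$ is decidable. Enumerate $B$ until $t$ elements $b_1,\ldots,b_t$ have been found that are pairwise incongruent modulo $kB$. They form a transversal to $kB$ in $B$.

If $a+z\in L$ with $z\in W$, then $kz\in L\cap W=B$. So $z\in b_j/k+B$ for some $j$, and $a+b_j/k\in L$. Hence $a+W$ meets $L$ if and only if one of its $t$ points $a+b_j/k$ lies in $L$, which Step~1 decides.
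\end{proof}

Now let $U\leq\GL_d(\Q)$ be unipotent. For $u\in U$, the matrices $u$ and $X=\log u$ are related by the finite series
\begin{equation}\label{eq:series}
X=\sum_{j=1}^{d-1}\frac{(-1)^{j-1}}{j}(u-1)^j,
\qquad
u-1=\sum_{j=1}^{d-1}\frac{X^j}{j!}.
\end{equation}
The following is a variant of the standard comparison between unipotent groups and Lie rings; compare \cite[Chapter~6]{Se83}.

\begin{lemma}\label{lem:cosets}
Let $L$ be the Lie ring generated by the set $S=\log U$. There is an integer $e\geq1$ with $S+eL=S$. In particular, $eL\subseteq S\subseteq L$.
\end{lemma}

\begin{proof}
Let $L_i$ be the additive group generated by the left-normed brackets $[X_1,\ldots,X_j]$ with $j\geq i$ and all entries in $S$. Then $L_1=L$, $L_d=0$ and $[L_i,L_j]\subseteq L_{i+j}$. The Baker--Campbell--Hausdorff formula gives
\[
\log(\exp X\exp Z)=X+Z+\Phi(X,Z)\qquad(X,Z\in S),
\]
where $\Phi$ is a rational combination of brackets, each involving both $X$ and $Z$. Applying it repeatedly, we see that the left-normed group commutator of $\exp X_1,\ldots,\exp X_i$ has logarithm
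\[
[X_1,\ldots,X_i]+\Psi_i(X_1,\ldots,X_i),
\]
where $\Psi_i$ is a rational combination of brackets of length greater than $i$. Brackets of length at least $d$ vanish, so $\Phi,\Psi_1,\ldots,\Psi_{d-1}$ are finite expressions depending only on $d$. Let $b$ be a common denominator of their coefficients.

We show by descending induction on $i$ that $S+eL_i=S$ for some $e\geq1$. This is clear for $i=d$. Suppose that $S+eL_{i+1}=S$, and put $f=b^2e$. Let $X\in S$ and $Y=[X_1,\ldots,X_i]$ with all $X_j\in S$. The commutator formula provides $Z\in S$ with $Z\in Y+b^{-1}L_{i+1}$. Then $fZ\in S$, and
\[
fZ\in fY+beL_{i+1}\subseteq beL_i,
\qquad\text{so}\qquad
\Phi(X,fZ)\in eL_{i+1}.
\]
Consequently
\[
X+fY\in\log\bigl(\exp X\exp(fZ)\bigr)+eL_{i+1}\subseteq S+eL_{i+1}=S .
\]
The set of these brackets $Y$ is closed under negation and generates $L_i$ modulo $L_{i+1}$. Hence $S+fL_i=S$, completing the induction. The last assertion follows because $0\in S$.
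\end{proof}

\begin{proposition}\label{prop:log}
Let $U$ be a fixed recursively enumerable unipotent subgroup of $\GL_d(\Z[1/m])$. One can decide whether a given affine subspace $\mathcal X$ of $\Mat_d(\Q)$ meets $\log U$.
\end{proposition}

\begin{proof}
Take $L$ and $e$ from Lemma~\ref{lem:cosets}. The additive group $L$ is recursively enumerable, and by \eqref{eq:series} it lies in $\Mat_d(\Z[1/m'])$, where $m'=m\cdot d!$. Since $L/eL$ is finite, $\log U$ is the union of finitely many fixed cosets $X_j+eL$. Now $\mathcal X$ meets $X_j+eL$ if and only if $e^{-1}(\mathcal X-X_j)$ meets $L$, and Proposition~\ref{prop:additive} decides this.
\end{proof}

\section{Orbit lifting}\label{sec:lift}

We now decide whether two vectors lie in one orbit, working down a series of invariant subspaces. Lemma~\ref{lem:layer} describes the action of the unipotent subgroup on one layer of the series, and Theorem~\ref{thm:orbit} carries out the induction.

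Fix a group $\Gamma\leq\GL_d(\Z[1/m])$ and a recursively enumerable unipotent normal subgroup $U$ such that $\Gamma/U$ is finitely generated and abelian. Put
\[
V_0=\Q^d,\qquad V_{i+1}=\sum_{u\in U}(u-1)V_i .
\]
These subspaces form a descending $\Gamma$-invariant series with $V_d=0$, and we fix a basis of each. Both $u-1$ and $\log u$ map $V_i$ into $V_{i+1}$ for every $u\in U$. Given a vector $v\in\Q^d$, let
\[
\Gamma_i=\{g\in\Gamma: gv\in v+V_i\},\qquad U_i=U\cap\Gamma_i .
\]
Thus $\Gamma_i$ is the stabilizer of $v+V_i$, the subgroup $U_i$ is normal in $\Gamma_i$, and $\Gamma_i/U_i$ is abelian.

\begin{lemma}\label{lem:layer}
Let $0\leq i<d$, and put $A=\{uv-v:u\in U_i\}+V_{i+1}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $A$ is a $\Gamma_i$-invariant subgroup of $V_i$, and $U_iz+V_{i+1}=z+A$ for every $z\in v+V_i$.
\item Given $v$ and $i$, one can decide membership in $A$ and compute a basis of $\Q A$.
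\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $u\in U_i$ and $z\in v+V_i$ we have $(u-1)(z-v)\in V_{i+1}$, that is,
\[
uz\equiv z+(uv-v)\pmod{V_{i+1}} .
\]
This gives $U_iz+V_{i+1}=z+A$. Taking $z\in U_iv$ shows that $u\mapsto uv-v$ induces a homomorphism $U_i\to V_i/V_{i+1}$, so $A$ is a subgroup. For $g\in\Gamma_i$,
\[
gv+gA=g(U_iv+V_{i+1})=U_i\,gv+V_{i+1}=gv+A,
\]
whence $gA=A$.

(ii) Let $u\in U$ and $X=\log u$. By \eqref{eq:series}, $uv-v\in V_i$ if and only if $Xv\in V_i$, and in that case $uv-v\equiv Xv\pmod{V_{i+1}}$. Therefore
\begin{equation}\label{eq:A}
A=\bigl((\log U)v\cap V_i\bigr)+V_{i+1}.
\end{equation}
So a vector $a\in V_i$ lies in $A$ if and only if the affine subspace
\[
\{X\in\Mat_d(\Q):Xv\in a+V_{i+1}\}
\]
meets $\log U$. Proposition~\ref{prop:log} decides this. Moreover $eL\subseteq\log U\subseteq L$ in the notation of Lemma~\ref{lem:cosets}, so \eqref{eq:A} gives $\Q A=\bigl((\Q L)v\cap V_i\bigr)+V_{i+1}$. This subspace is computable from $v$ and a fixed basis of $\Q L$.
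\end{proof}

\begin{theorem}\label{thm:orbit}
Let $\Gamma$ be any fixed recursively enumerable virtually soluble subgroup of $\GL_d(\Z[1/m])$. There is an algorithm that takes $v,w\in\Q^d$ and decides whether $w\in\Gamma v$.
\end{theorem}

\begin{proof}
Take $\Gamma^*$ and $U$ from Lemma~\ref{lem:triangular}, and fix a right transversal $c_1,\ldots,c_l$ to $\Gamma^*$ in $\Gamma$. Then $\Gamma v$ is the union of the orbits $\Gamma^*c_jv$. It therefore suffices to treat $\Gamma^*$, which we rename $\Gamma$, and the notation above applies.

The vector $v$ stays unchanged, while $w$ is repeatedly replaced by another vector of its orbit. This does not affect the answer. At stage $i$ we require that
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item $w\in v+V_i$;
\item matrices $g_1,\ldots,g_r$ with $\Gamma_i=U_i\langle g_1,\ldots,g_r\rangle$ are known.
\end{enumerate}
At stage $0$ we use fixed generators of $\Gamma$ modulo $U$. If stage $d$ is reached, then $w=v$ and the answer is YES. Suppose that stage $i<d$ has been reached, and let $A$ be as in Lemma~\ref{lem:layer}. We try to make $w$ congruent to $v$ modulo $\Q A$, then modulo $A$, and finally modulo $V_{i+1}$.

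\smallskip
\emph{Step 1: modulo $\Q A$.}
The group $\Gamma_i$ acts on the vector space $(\Q v+V_i)/\Q A$, and $U_i$ acts trivially on it. Hence $g_1,\ldots,g_r$ induce commuting linear maps, which are computable by Lemma~\ref{lem:layer}(ii). Use Lemma~\ref{lem:commuting} to decide whether some $g=g_1^{n_1}\cdots g_r^{n_r}$ satisfies $gv\in w+\Q A$. By (I1), any element of $\Gamma$ sending $v$ to $w$ lies in $\Gamma_i$. So if there is no such $g$, the answer is NO. Otherwise replace $w$ by $g^{-1}w$, so that $w\in v+\Q A$.

Applied with both vectors equal to $v+\Q A$, the same lemma yields matrices $h_1,\ldots,h_s$ such that
\[
\Delta:=\{g\in\Gamma_i:gv\in v+\Q A\}=U_i\langle h_1,\ldots,h_s\rangle .
\]
Any element of $\Gamma$ sending $v$ to $w$ now lies in $\Delta$.

\smallskip
\emph{Step 2: modulo $A$.}
By Lemma~\ref{lem:layer}(i), $\Gamma_i$ permutes the cosets of $A$ contained in $v+V_i$, and $U_i$ fixes each of them. There is $k\geq1$ with $h_jv-v\in k^{-1}A$ for all $j$. Each $h_j$ then maps $v+k^{-1}A$ onto itself, and by \eqref{eq:index} this set consists of finitely many cosets of $A$. So the $\Delta$-orbit of $v+A$ is finite. As membership in $A$ is decidable, we can list this orbit by applying the $h_j^{\pm1}$ until no new coset appears, recording for each coset an element that carries $v+A$ to it.

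If $w+A$ is not in the orbit, the answer is NO. Otherwise $w+A=h(v+A)$ for a recorded element $h$, and we replace $w$ by $h^{-1}w\in v+A$. From the finite orbit, Schreier's lemma gives generators $f_1,\ldots,f_t$ for the stabilizer of $v+A$ in $\langle h_1,\ldots,h_s\rangle$. The stabilizer of $v+A$ in $\Gamma_i$ lies between $U_i$ and $\Delta$, so it equals $U_i\langle f_1,\ldots,f_t\rangle$.

\smallskip
\emph{Step 3: modulo $V_{i+1}$.}
Let $z\in v+A$. By Lemma~\ref{lem:layer}(i) there is $u\in U_i$ with $uz\in v+V_{i+1}$, and we can find one by enumerating $U$. Do this for $z=w$ and replace $w$ by $uw$. This gives (I1) at stage $i+1$.

Do the same for each $z=f_jv$, obtaining $u_j\in U_i$ with $f_j':=u_jf_j\in\Gamma_{i+1}$. Since $\Gamma_{i+1}$ stabilizes $v+A$, we have
\[
\langle f_1',\ldots,f_t'\rangle\leq\Gamma_{i+1}\leq U_i\langle f_1',\ldots,f_t'\rangle .
\]
As $U_i\cap\Gamma_{i+1}=U_{i+1}$, it follows that $\Gamma_{i+1}=U_{i+1}\langle f_1',\ldots,f_t'\rangle$. This is (I2) at stage $i+1$.
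\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Fix an epimorphism $\phi:H\to G$ with $H\leq\GL_n(\Z[1/m])$ as in Theorem~\ref{thm:cover}. Fix also a preimage in $H$ of each generator of $G$, a finite generating set of $H$, and words for the images of its members in $G$. Put
\[
P=\{(a,b)\in H\times H:\phi(a)=\phi(b)\}.
\]
This group is virtually soluble. It is also recursively enumerable: the recursive presentation lets us list the words that are trivial in $G$, and hence the pairs of words $(a,b)$ in the generators of $H$ with $\phi(ab^{-1})=1$.

Let $P$ act linearly on $\Mat_n(\Q)$ by
\[
(a,b)\cdot z=azb^{-1}.
\]
Its image $\Gamma$ is a recursively enumerable virtually soluble subgroup of $\GL_{n^2}(\Z[1/m])$.

Given two words in the generators of $G$, compute matrices $x,y\in H$ that lift them. If $y=axb^{-1}$ with $(a,b)\in P$, then $\phi(y)=\phi(a)\phi(x)\phi(a)^{-1}$. Conversely, suppose that $\phi(y)=\phi(a)\phi(x)\phi(a)^{-1}$ for some $a\in H$, and put $b=y^{-1}ax$. Then $\phi(b)=\phi(a)$ and $y=axb^{-1}$. So $\phi(x)$ and $\phi(y)$ are conjugate in $G$ if and only if $y\in\Gamma x$, and Theorem~\ref{thm:orbit} decides whether this holds.\qed

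\begin{remark}
The group $P$ is the preimage of the diagonal of $G\times G$. The argument works equally well with any fixed recursively enumerable subgroup of $G\times G$ in place of the diagonal. It therefore also decides twisted conjugacy for a fixed endomorphism of $G$, and equality of double cosets of two fixed recursively enumerable subgroups.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar72}
D.~M. Arnold, Exterior powers and torsion free modules over discrete valuation rings, \emph{Trans. Amer. Math. Soc.} \textbf{170} (1972), 471--481.

\bibitem{BBCIL96}
L. Babai, R. Beals, J.-Y. Cai, G. Ivanyos and E.~M. Luks, Multiplicative equations over commuting matrices, in \emph{Proceedings of the Seventh Annual ACM--SIAM Symposium on Discrete Algorithms}, 1996, 498--507.

\bibitem{BIT26}
M. Brescia, E. Ingrosso and M. Trombetti, The Conjugacy Problem for recursively presented virtually soluble groups of finite Pr\"ufer rank, arXiv preprint, October 2026.

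\bibitem{CR84}
F.~B. Cannonito and D.~J.~S. Robinson, The word problem for finitely generated soluble groups of finite rank, \emph{Bull. London Math. Soc.} \textbf{16} (1984), 43--46.

\bibitem{EO03}
B. Eick and G. Ostheimer, On the orbit-stabilizer problem for integral matrix actions of polycyclic groups, \emph{Math. Comp.} \textbf{72} (2003), 1511--1529.

\bibitem{Fo76}
E. Formanek, Conjugate separability in polycyclic groups, \emph{J. Algebra} \textbf{42} (1976), 1--10.

\bibitem{GS80}
F. Grunewald and D. Segal, Some general algorithms. I: Arithmetic groups, \emph{Ann. of Math.} (2) \textbf{112} (1980), 531--583.

\bibitem{Kh81}
O.~G. Kharlampovich, A finitely presented soluble group with insoluble word problem, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{45} (1981), 852--873.

\bibitem{Kourovka}
E.~I. Khukhro and V.~D. Mazurov (eds.), \emph{Unsolved Problems in Group Theory: The Kourovka Notebook}, arXiv:1401.0300.

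\bibitem{KL20}
P.~H. Kropholler and K. Lorensen, Virtually torsion-free covers of minimax groups, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) \textbf{53} (2020), 125--171; arXiv:1510.07583.

\bibitem{LR04}
J.~C. Lennox and D.~J.~S. Robinson, \emph{The Theory of Infinite Soluble Groups}, Oxford University Press, 2004.

\bibitem{Mi58}
K.~A. Mihailova, The occurrence problem for direct products of groups, \emph{Dokl. Akad. Nauk SSSR} \textbf{119} (1958), 1103--1105.

\bibitem{Ne99}
J. Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem{Re69}
V.~N. Remeslennikov, Conjugacy in polycyclic groups, \emph{Algebra i Logika} \textbf{8} (1969), 712--725.

\bibitem{Ro75}
D.~J.~S. Robinson, On the cohomology of soluble groups of finite rank, \emph{J. Pure Appl. Algebra} \textbf{6} (1975), 155--164.

\bibitem{Ro86}
D.~J.~S. Robinson, Decision problems for soluble groups of finite rank, \emph{Illinois J. Math.} \textbf{30} (1986), 197--213.

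\bibitem{Se83}
D. Segal, \emph{Polycyclic Groups}, Cambridge University Press, 1983.

\bibitem{We73}
B.~A.~F. Wehrfritz, Two examples of soluble groups that are not conjugacy separable, \emph{J. London Math. Soc.} (2) \textbf{7} (1973), 312--316.

\end{thebibliography}

\end{document}
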